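\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage,tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\md}{\operatorname{maxdeg}}
\newcommand{\eps}{\varepsilon}

\title{Staged tree models and Bayesian networks\\ are universal for elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Staged tree models are discrete statistical models which include all Bayesian networks. The search for their defining equations has relied on finding toric structure. In this paper we show that the equations are in general as complicated as elimination theory itself. There is one directed acyclic graph on five nodes, none of them hidden, whose prime ideal encodes every elimination problem, with numbers of states linear in the size of the problem. We deduce the worst-case degree of a minimal generator. It is doubly exponential in the number of leaves of a staged tree, and triply exponential in the number of nodes of a binary Bayesian network. In particular, Bayesian networks violate the Eisenbud--Goto bound, and need not have a toric initial ideal in any coordinates.
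\end{abstract}

\section{Introduction}

A \emph{staged tree model} describes an experiment that unfolds in steps, some of which are governed by the same probabilities. These models go back to Smith and Anderson~\cite{SA}, and every discrete Bayesian network is one of them. The experiment is drawn as a rooted tree $\T$ with a probability $\theta(e)$ on each edge $e$, and vertices with the same outgoing probabilities form a \emph{stage}. If $\lambda_1,\ldots,\lambda_n$ are the root-to-leaf paths, the model consists of the distributions
\begin{equation}\label{eq:param}
(\theta^{\lambda_1},\ldots,\theta^{\lambda_n}),\qquad\text{where }\ \theta^{\lambda}=\prod_{e\in\lambda}\theta(e).
\end{equation}
The homogeneous polynomials that vanish on the model generate a prime ideal $P_\T$. To find generators of this ideal is the basic algebraic problem about these models. It was taken up by Garcia, Stillman and Sturmfels~\cite{GSS} for Bayesian networks, and by Duarte and G\"orgen~\cite{DG} for staged trees. See~\cite{Solus} for a recent account of implicitisation for graphical models.

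The most successful approach has been to look for binomials. G\"orgen, Maraj and Nicklasson~\cite{GMN} proved for a large class of trees that $P_\T$ becomes toric after a linear change of coordinates, and they conjectured that all staged trees have such a \emph{toric structure}. Nicklasson~\cite{Nick} found a Bayesian network without one. Its ideal is nevertheless generated by five quadrics. So one could still hope that the equations of staged trees are hardly more complicated than toric ones. They might be binomials in a larger set of linear forms, or have a toric initial ideal, or at least obey similar degree bounds.

We show that all of these hopes fail for the network $G_r$ in Figure~\ref{fig:network}. Write $P_r$ for its prime ideal. Take any ideal $J\subseteq\R[u,x]$, in two sets of variables, whose generators are given by an arithmetic circuit. Our main result, Theorem~\ref{thm:universal}, provides a number $r$ that is \emph{linear} in the size of the circuit, and a substitution $\sigma$ of polynomials of degree at most one for the variables of $P_r$, such that
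\begin{equation}\label{eq:main}
\sigma(P_r)=T\cdot(J\cap\R[u])+\langle T^2\rangle\ \subseteq\ \R[u,T].
\end{equation}
Thus any generating set of $P_r$ solves the elimination problem for $J$: one substitutes, and reads off the coefficients of $T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,var/.style={circle,draw,minimum size=8mm}]
\node[var] (S) at (0,0) {$S$};
\node[var] (A) at (2.2,1.4) {$A$};
\node[var] (B) at (2.2,0) {$B$};
\node[var] (C) at (2.2,-1.4) {$C$};
\node[var] (Y) at (4.4,0) {$Y$};
\draw[->] (S)--(B); \draw[->] (S)--(C); \draw[->] (A)--(B);
\draw[->] (A)--(Y); \draw[->] (B)--(Y); \draw[->] (C)--(Y);
\end{tikzpicture}
\caption{The network $G_r$. The nodes $B$ and $Y$ are binary, $S$ has three states, and $A$ and $C$ have $r$ states.}
\label{fig:network}
\end{figure}

The same method determines how large the degree of a minimal generator can be (Theorem~\ref{thm:growth}).
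\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l}
class of models & largest degree\\ \hline
staged trees with at most $n$ leaves & $2^{2^{\Theta(n)}}$\\
binary networks with at most $k$ nodes, each with at most four parents & $2^{2^{\Theta(k)}}$\\
binary networks with at most $k$ nodes & $2^{2^{2^{\Theta(k)}}}$
\end{tabular}
\end{center}
For comparison, a tree with $n$ leaves and toric structure never needs a degree above $2^{O(n\log n)}$. The degree of the \emph{variety} of any staged tree is also at most $2^{O(n\log n)}$, so we obtain Bayesian networks that violate the regularity bound conjectured by Eisenbud and Goto~\cite{EG}.

How can elimination occur when every variable is observed? Flip a coin of bias $x$ twice, and if the two results agree flip a coin of bias $\eta$. The six outcomes have probabilities
\[
\bigl(x^2\eta,\ x^2(1-\eta),\ x(1-x),\ x(1-x),\ (1-x)^2\eta,\ (1-x)^2(1-\eta)\bigr).
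\]
Dividing by $\eta$ and letting $\eta\to\infty$, we see that $P_\T$ vanishes at $(x^2,-x^2,0,0,(1-x)^2,-(1-x)^2)$. The two middle coordinates have been forgotten. In this way the variety of a staged tree contains projections of smaller models. They lie outside the probability simplex, but the generators of $P_\T$ have to account for them.

Earlier negative results on staged trees concern the existence of toric coordinates. Besides~\cite{Nick} there are the examples of Maraj and Pal~\cite{MP}, and algorithms based on symmetry Lie algebras~\cite{KV,BDGMM}. The closest precedent for our theorem is the universality of three-way tables due to De Loera and Onn~\cite{DO}. That result is about toric ideals, so the degrees in it are at most singly exponential in a power of the number of cells. Our source of doubly exponential growth is the construction of Mayr and Meyer~\cite{MM}, whose syzygies were studied in~\cite{BS}. The idea of turning such syzygies into generators of a prime ideal, through an algebra of Rees type, is due to McCullough and Peeva~\cite{McP}, who used it to disprove the Eisenbud--Goto conjecture; see also~\cite{CCMPV}. We also borrow the idea of Lawrence lifting~\cite[Chapter~7]{Sturmfels}, and we encode arithmetic one operation at a time in the manner of Mn\"ev~\cite{Mnev}. What is new is that the sum-to-one conditions supply all the addition that is needed, and that one fixed graph can carry the whole construction.

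The plan of the paper is the following. Section~\ref{sec:models} fixes notation and gives a criterion for one ideal to be a linear section of another. In Section~\ref{sec:coin} we study relations among products of coin probabilities, and prove that they encode all colon ideals. In Section~\ref{sec:universal} we find these relations inside $P_r$ and prove~\eqref{eq:main}. Section~\ref{sec:degrees} treats degrees of generators, and Section~\ref{sec:toric} rules out weaker forms of toric structure. Section~\ref{sec:further} collects open questions.

\section{Staged tree models}\label{sec:models}

We first recall the models and their ideals, and then introduce the tool that we use to compare ideals in different polynomial rings.

\subsection{Combinatorics of staged tree models}

A \emph{staged tree} $\T$ is a finite rooted tree with labelled edges, in which every inner vertex has at least two children. The edges leaving a vertex have distinct labels, and the label sets of two vertices are equal or disjoint. Inner vertices with equal label sets form a stage, and the labels of each stage sum to one. Using this condition to remove one label from each stage leaves $q$ \emph{free parameters}. If $\T$ has $n$ leaves then $q\le n-1$. If $\T$ has depth $d$ then each $\theta^{\lambda_i}$ is a polynomial of degree at most $d$ in the free parameters.

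A \emph{Bayesian network} $G$ is a directed acyclic graph with a finite set of at least two states at each node. It is \emph{binary} if all nodes have two states. The probability of a joint state is the product, over all nodes, of the conditional probability of the state of that node given the states of its parents. Revealing the nodes one by one, parents before children, represents $G$ by a staged tree. The leaves of this tree are the joint states, and its depth is the number of nodes.

\subsection{Algebra of staged tree models}

The \emph{ideal of relations} of a list $w_1,\ldots,w_m$ of rational functions is the kernel of the map on $\R[u_1,\ldots,u_m]$ given by $u_i\mapsto w_i$. The \emph{prime ideal} $P_\T$ of a staged tree is the kernel of
\[
\varphi_\T\colon\R[p_1,\ldots,p_n]\to\R[\theta,\omega],\qquad p_i\mapsto\omega\,\theta^{\lambda_i},
\]
where $\theta$ stands for the free parameters and $\omega$ is a new variable. This is the homogeneous ideal studied in~\cite{GMN,Nick}. For a network we write $P_G$. A $+$ in place of an index of $p$ denotes summation over that index. Note that $P_\T$ vanishes at~\eqref{eq:param} for \emph{all} real values of the free parameters, at all scalar multiples of these points, and at their limits.

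For an ideal $I$, homogeneous or not, let $\md I$ be the least $D$ such that $I$ is generated by polynomials of degree at most $D$. We write $\deg P_\T$ for the degree of the complex projective variety of $P_\T$.

We use the following bound of Mayr and Ritscher~\cite{MR}. If an ideal of dimension $\delta$ in $v\ge2$ variables is generated in degrees at most $D$, where $D\geq2$, then its reduced Gr\"obner basis for any monomial order has degree at most
\begin{equation}\label{eq:MR}
D^{\,v^{O(1)}2^{O(\delta)}}.
\end{equation}

\begin{lem}\label{lem:upper}
If $\T$ has $n$ leaves, depth $d$ and $q$ free parameters, then $\deg P_\T\le d^{\,q}$ and $\md P_\T\le 2^{2^{O(q+\log n)}}$.
\end{lem}

\begin{proof}
A general linear space of complementary dimension meets the variety in $\deg P_\T$ points, all in the image of the complex parametrisation. Their preimage has at least that many components, and it is defined by at most $q$ equations of degree at most $d$. B\'ezout's inequality gives the first bound. For the second, $P_\T$ is obtained by eliminating $\theta$ and $\omega$ from $\langle p_i-\omega\theta^{\lambda_i}\mid i=1,\ldots,n\rangle$. Apply~\eqref{eq:MR} to an elimination order, with $v\le2n$, $D=d+1\le n$ and $\delta=q+1$.
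\end{proof}

\subsection{Linear sections}

A \emph{substitution} is a homomorphism $\sigma\colon\R[p]\to\R[u]$ of $\R$-algebras that sends every variable to a polynomial of degree at most one. An ideal $Q\subseteq\R[u]$ is a \emph{linear section} of $P\subseteq\R[p]$ if $Q=\sigma(P)$ for a surjective substitution $\sigma$. Geometrically, $Q$ defines the scheme-theoretic intersection with an affine subspace. A linear section of a linear section is again a linear section. Since $\sigma$ maps generators to generators without raising degrees, we have
\begin{equation}\label{eq:monotone}
\md Q\le\md P.
\end{equation}

The next lemma identifies a linear section of $P$ without any knowledge of the generators of $P$. Given $\sigma$, call a fraction $g/h$ with $g,h\in\R[p]$ \emph{admissible} if $\sigma(h)$ is a non-zero constant. The admissible fractions form a ring, and $\sigma$ extends to it.

\begin{lem}\label{lem:section}
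Let $P\subseteq\R[p]$ be the kernel of an $\R$-algebra map $\varphi$ to a field of rational functions, let $Q\subsetneq\R[u_1,\ldots,u_m]$ be an ideal, and let $\sigma$ be a substitution. Suppose that
\begin{enumerate}
\item $\sigma(P)\subseteq Q$, and
\item there are admissible fractions $R_1,\ldots,R_m$ with $\sigma(R_i)=u_i$, such that $F(\varphi(R_1),\ldots,\varphi(R_m))=0$ for all $F\in Q$.
\end{enumerate}
Then $\sigma$ is surjective and $\sigma(P)=Q$.
\end{lem}

\begin{proof}
By the first condition no admissible denominator lies in $P$, so the $\varphi(R_i)$ are defined. The numerator of $R_i$ is mapped by $\sigma$ to a non-zero scalar multiple of $u_i$, so $\sigma$ is surjective. For $F\in Q$ write $F(R_1,\ldots,R_m)$ as an admissible fraction $g/h$. Then $\varphi(g)=0$, so $g\in P$. Hence $F=\sigma(g)/\sigma(h)\in\sigma(P)$.
\end{proof}

Usually $Q$ will be the ideal of relations of functions $w_1(x),\ldots,w_m(x)$. To check the first condition it is then enough to show that $P$ vanishes at the point obtained from $\sigma(p)$ by putting $u_i=w_i(x)$, for all $x$ in the open unit cube. For the second we will arrange that $\varphi(R_i)=w_i(x)$, with the $x_j$ among the parameters of $\varphi$.

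\section{Coin ideals}\label{sec:coin}

In this section we introduce the class of ideals that links staged trees to arbitrary polynomials. A \emph{coin monomial} in the variables $x_1,\ldots,x_k$, which we call \emph{coins}, is a rational function
\[
w=\prod_{j=1}^k x_j^{a_j}(1-x_j)^{b_j},\qquad a_j,b_j\in\Z.
\]
Its number of factors is $|w|=\sum_j(|a_j|+|b_j|)$. It is \emph{squarefree} if each pair $(a_j,b_j)$ is $(0,0)$, $(1,0)$ or $(0,1)$. The \emph{size} of a list $w_1,\ldots,w_m$ of coin monomials is $\sum_i(|w_i|+1)$. A \emph{coin ideal of size $L$} is the ideal of relations of a non-empty list of size at most $L$, and it is called squarefree if all $w_i$ are. We discard coins that do not occur, so that $k,m\le L$.

\begin{ex}
The list $x_1,\ x_2,\ x_1x_2,\ x_1(1-x_2)$ has size $10$ and defines the squarefree coin ideal $\langle u_3-u_1u_2,\ u_1-u_3-u_4\rangle$. Lists with no factors $1-x_j$ define toric ideals.
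\end{ex}

\subsection{Coin ideals inside staged trees}

The limit from the introduction already places every coin ideal inside a small staged tree.

\begin{prop}\label{prop:tree}
Every coin ideal of size $L$ is a linear section of $P_\T$ for a staged tree $\T$ with at most $4L+4$ leaves.
\end{prop}

\begin{proof}
Let $w_1,\ldots,w_m$ be the list and put $w_0=1$. Write $w_i=w_i^+/w_i^-$ by separating positive and negative exponents. The root of $\T$ has two children $v^+$ and $v^-$, with edge labels $\rho$ and $1-\rho$. These two vertices form a stage with labels $\pi_0,\ldots,\pi_m$. Starting at the $i$-th child of $v^\pm$, flip one coin for each factor of $w_i^\pm$. After each flip continue along the edge labelled by that factor, and let the other edge end in a leaf. Finish with a flip of a new coin $\eta$. The tree has $\sum_{i=0}^m(|w_i|+4)\le4L+4$ leaves.

Let $p_i^\pm$ be the variables of the leaves reached by an edge labelled $\eta$. Then
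\[
\varphi_\T(p_i^+)=\omega\rho\,\pi_iw_i^+\eta,\qquad\varphi_\T(p_i^-)=\omega(1-\rho)\pi_iw_i^-\eta.
\]
Put $\sigma(p_i^+)=u_i$ for $i\ge1$, and let $\sigma$ send $p_0^+$ and all $p_i^-$ to $1$. Send the sibling of each of these leaves to the negative of the same value, and all other variables to $0$.

For $x\in(0,1)^k$ take $\rho=1/2$ and $\pi_i=c/w_i^-(x)$, where $c>0$ makes the $\pi_i$ sum to one. Multiply the point~\eqref{eq:param} by $2/(c\eta)$ and let $\eta\to\infty$. The limit is $\sigma(p)$ evaluated at $u_i=w_i(x)$. This gives the first condition of Lemma~\ref{lem:section}. The second holds with $R_i=p_i^+p_0^-/(p_i^-p_0^+)$.
\end{proof}

\subsection{Colon ideals inside coin ideals}

Consider a list of polynomials in $\Z[z_1,\ldots,z_k]$, each written as a non-empty sum of monomials with signs, with repetitions allowed. Its \emph{length} is the sum of $\text{degree}+1$ over all terms. We require that every variable occurs, which can be arranged by adding $z_i-z_i$. Recall that $I:g$ is the ideal of all $H$ with $Hg\in I$.

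\begin{thm}\label{thm:colon}
Let $f_1,\ldots,f_m,g$ be a list of length $\ell$, and put $I=\langle f_1,\ldots,f_m\rangle\subseteq\R[z]$. Then
\[
Q=T\cdot(I:g)+\langle T^2\rangle\subseteq\R[z,T]
\]
is a linear section of a coin ideal of size $40\ell+89$. Moreover, a squarefree coin ideal of that size has a linear section $Q'$ with $Q'+\langle T^2\rangle=Q$.
\end{thm}

We prepare the proof by breaking the polynomials into elementary steps. Put $z_0=1$ and $s=\ell+2$. There is a sequence $h_0=1,h_1,\ldots,h_s$ containing $f_1,\ldots,f_m,g$, in which each step has the form
\begin{equation}\label{eq:step}
h_j=h_a-z_ih_b\qquad\text{with }a,b<j\text{ and }0\le i\le k.
\end{equation}
Here $a$, $b$ and $i$ depend on $j$. Indeed, two steps give $h_1=0$ and $h_2=-1$. The negative of a term of degree $d$ is obtained from $h_0$ or $h_2$ by $d$ steps $h\mapsto h_1-z_ih$, and one more step adds the term to a partial sum.

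Take coins $y$, $x_1,\ldots,x_k$, $\mu_0,\ldots,\mu_s$ and $\nu_1,\ldots,\nu_s$, and identify
\[
z_i=yx_i\qquad(1\le i\le k).
\]
Then $y-z_i=y(1-x_i)$ for $i\geq1$, and $y-z_0=-(1-y)$. Hence each of the following polynomials is, up to sign, a squarefree coin monomial. For $0\le j\le s$ we take $(1-y)\mu_j$, and for each step~\eqref{eq:step} we take
\begin{gather}
\mu_b(1-\nu_j),\qquad(1-\mu_b)\nu_j,\label{eq:g1}\\
y\mu_a(1-\nu_j),\qquad y(1-\mu_a)\nu_j,\label{eq:g2}\\
\mu_j\nu_j,\qquad y\mu_j(1-\nu_j),\qquad(y-z_i)(1-\mu_j)\nu_j.\label{eq:g3}
\end{gather}
The elements $z_1,\ldots,z_k$, $y$, $\mu_j$, $\nu_j$ are algebraically independent. So $\R[z][y,\mu,\nu]$ is a free $\R[z]$-module whose basis is the set of monomials in $y,\mu,\nu$. Let $N$ be the $\R[z]$-\emph{submodule} spanned by the polynomials just listed.

\begin{lem}\label{lem:module}
We have $\mu_j\equiv h_j\mu_0$ modulo $N$ for all $j$. Moreover, there is an $\R[z]$-linear map $\psi\colon\R[z][y,\mu,\nu]\to\R[z]$ with $\psi(N)=0$ and $\psi(\mu_j)=h_j$ for all $j$.
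\end{lem}

\begin{proof}
Modulo $N$ we have $y\mu_l\equiv\mu_l$ for every $l$. Fix a step. From~\eqref{eq:g1} we get $\nu_j\equiv\mu_b\nu_j\equiv\mu_b$, and from~\eqref{eq:g2} we get $y\nu_j\equiv y\mu_a\nu_j\equiv\mu_a$. The first two elements of~\eqref{eq:g3} give $\mu_j\nu_j\equiv0$ and $y\mu_j\nu_j\equiv\mu_j$. The third then gives
\[
0\equiv y\nu_j-z_i\nu_j-y\mu_j\nu_j+z_i\mu_j\nu_j\equiv\mu_a-z_i\mu_b-\mu_j.
\]
The first claim follows by induction on $j$.

Define $\psi$ on the monomial basis as follows. For all $l$ and $j$, with $a$ and $b$ taken from step $j$, put
\[
\psi(\mu_l)=\psi(y\mu_l)=\psi(y\mu_l\nu_j)=h_l,\qquad\psi(\nu_j)=h_b,\qquad\psi(y\nu_j)=h_a,\qquad
\psi(\mu_l\nu_j)=\begin{cases}h_l&\text{if }l\ne j,\\0&\text{if }l=j,\end{cases}
\]
and send all other monomials to zero. The last element of~\eqref{eq:g3} is mapped to $h_a-z_ih_b-h_j=0$. The other generators of $N$ are mapped to zero directly from the definition, using $b\ne j$ for~\eqref{eq:g1}.
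\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colon}]
Write $g=h_{j_0}$ and $f_i=h_{j_i}$. Let $\mathcal W$ be the list of the generators of $N$, with signs chosen to make them coin monomials, together with $\mu_{j_1},\ldots,\mu_{j_m}$. For $H\in\R[z]$ we claim that
\begin{equation}\label{eq:span}
H\mu_{j_0}\in\operatorname{span}_{\R[z]}\mathcal W\quad\Longleftrightarrow\quad Hg\in I.
\end{equation}
Applying $\psi$ proves the forward implication. Conversely, if $Hg=\sum H_if_i$ then $H\mu_{j_0}\equiv Hg\mu_0\equiv\sum H_i\mu_{j_i}$ modulo $N$.

Take one more coin $\tau$, and let $K$ be the kernel of the map
\[
z_i\mapsto yx_i,\qquad T\mapsto\tau\mu_{j_0},\qquad U_w\mapsto\tau w\quad(w\in\mathcal W).
\]
This is a squarefree coin ideal. It is graded by the degree in the variables $T$ and $U_w$, since this degree records the power of $\tau$. Its part of degree zero vanishes. Its part of degree one consists of all $HT+\sum H_wU_w$ with $H\mu_{j_0}+\sum H_ww=0$. Let $Q'$ be obtained from $K$ by setting all $U_w$ to zero. By~\eqref{eq:span} we have $Q'+\langle T^2\rangle=Q$.

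To obtain $Q$ itself, take a further coin $\xi$ and adjoin $U'\mapsto\tau\mu_{j_0}\xi$ and $U''\mapsto\tau\mu_{j_0}\xi^{-1}$. Comparing powers of $\xi$ shows that there are no new relations of degree at most one, while $T^2-U'U''$ is a relation. Setting $U'$, $U''$ and all $U_w$ to zero now gives $Q$.

It remains to count. After multiplication by $\tau$, the seven monomials of a step contribute at most $33$ to the size, and each $(1-y)\mu_j$ contributes $4$. The remaining monomials contribute $3k+3m+11$. Since $s=\ell+2$ and $k+m\le\ell$, the size is at most $37s+3(k+m)+15\le40\ell+89$.
\end{proof}

\section{A universal Bayesian network}\label{sec:universal}

The tree in Proposition~\ref{prop:tree} was tailored to the coin ideal. In this section we show that the network $G_r$ of Figure~\ref{fig:network} serves for all coin ideals of a given size at once, and we deduce the main theorem.

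\subsection{Coin ideals inside the network}

The states of each node are numbered from $0$. A \emph{cell} is a joint state $v=(a,b)$ of $A$ and $B$. The ideal $P_r$ is the kernel of
\[
\varphi\colon p_{s,c,v,y}\mapsto\omega\,\rho_{s,c}\,\pi_a\,\theta^s_v\,\eta_{c,v,y}.
\]
Here $\rho$ is the joint distribution of $S$ and $C$, and $\pi$ is the distribution of $A$. Further, $\theta^s_v$ is the probability of $B=b$ given $A=a$ and $S=s$, and $\eta_{c,v,y}$ is the probability of $Y=y$ given $c$ and $v$. Every positive distribution $\rho$ occurs in the model. By Zariski density we may therefore use any real matrix $\rho$ whose entries sum to one.

Put $\alpha_v=\theta^1_v$, $\beta_v=\theta^2_v$ and $\gamma_v=\alpha_v/\beta_v$. A \emph{probe} is one of the rational functions
\begin{equation}\label{eq:probes}
\alpha_v/\alpha_{v'},\qquad\beta_v/\beta_{v'},\qquad\gamma_v/\gamma_{v'},
\end{equation}
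where $v$ and $v'$ are distinct cells. We will use each non-zero state of $C$ to measure one probe.

\begin{lem}\label{lem:probes}
The ideal of relations of any list of $m\le r-1$ probes is a linear section of $P_r$.
\end{lem}

\begin{proof}
Let $\kappa_1,\ldots,\kappa_m$ be the probes. To $\kappa_c$ we attach its cells $v,v'$, and the pair $(s,s')=(1,0)$, $(2,0)$ or $(1,2)$ according to its position in~\eqref{eq:probes}. All four symbols depend on $c$. Consider the cross-ratio
\[
\chi_c=\frac{\theta^s_v\,\theta^{s'}_{v'}}{\theta^{s'}_v\,\theta^s_{v'}}.
\]
If $s'=2$ then $\kappa_c=\chi_c$, and if $s'=0$ then $\kappa_c=\chi_c\,\theta^0_v/\theta^0_{v'}$.

For $1\le c\le m$ define $\sigma$ by
\begin{equation}\label{eq:sigma}
\begin{bmatrix}p_{s,c,v,1}&p_{s',c,v,1}\\p_{s,c,v',1}&p_{s',c,v',1}\end{bmatrix}\mapsto\begin{bmatrix}u_c&1\\1&1\end{bmatrix},\qquad
\begin{bmatrix}p_{s,c,v,0}&p_{s',c,v,0}\\p_{s,c,v',0}&p_{s',c,v',0}\end{bmatrix}\mapsto-\begin{bmatrix}u_c&1\\1&1\end{bmatrix}.
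\end{equation}
Send $p_{0,0,(a,b),0}$ to $1/2$ for every cell $(a,b)$, and send all remaining variables to $0$.

We check the first condition of Lemma~\ref{lem:section}. Let $\theta^1$ and $\theta^2$ be arbitrary positive conditional distributions. Take all $\theta^0_{(a,b)}=1/2$, so that $\chi_c=\kappa_c$, and take $\pi_a=1/r$ and $\omega=r$. For $1\le c\le m$ put
\[
\rho_{s,c}=\frac{\eps}{\theta^s_{v'}},\qquad\rho_{s',c}=\frac{\eps}{\theta^{s'}_{v'}},\qquad
\eta_{c,v',1}=\frac1\eps,\qquad\eta_{c,v,1}=\frac{\theta^{s'}_{v'}}{\eps\,\theta^{s'}_v}.
\]
All other conditional probabilities of $Y=1$ are zero. All other entries of $\rho$ are zero, except for $\rho_{0,0}$, which is chosen to make the sum one. The first matrix in~\eqref{eq:sigma} then has the entries $\kappa_c,1,1,1$. For $c\geq1$, the sum of two coordinates that differ only in $y$ is $O(\eps)$. Also $\rho_{0,0}\to1$ as $\eps\to0$. Hence the point converges to $\sigma(p)$ evaluated at $u_c=\kappa_c$, as required.

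For the second condition consider the admissible fractions
\[
X_c=\frac{p_{s,c,v,1}\;p_{s',c,v',1}}{p_{s',c,v,1}\;p_{s,c,v',1}},\qquad
\Theta_{(a,b)}=\frac{p_{0,0,(a,b),+}}{p_{0,0,(a,+),+}}.
\]
The parameters $\omega,\rho,\pi,\eta$ cancel from their images, leaving $\varphi(X_c)=\chi_c$ and $\varphi(\Theta_v)=\theta^0_v$. Moreover $\sigma(X_c)=u_c$ and $\sigma(\Theta_v)=1/2$. So we can take $R_c=X_c$ if $s'=2$, and $R_c=X_c\Theta_v/\Theta_{v'}$ if $s'=0$.
\end{proof}

\begin{rmk}\label{rmk:four}
The proof is unchanged if $S$ has more than three states, as the extra states receive probability zero. Hence every linear section of $P_r$ constructed below is also available in that case.
\end{rmk}

The three kinds of probes are enough to perform divisions, and this gives all coin monomials.

\begin{thm}\label{thm:five}
Every coin ideal of size $L$ is a linear section of $P_r$ for all $r\ge7L+2$.
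\end{thm}

\begin{proof}
Let $Q$ be the ideal of relations of $w_1,\ldots,w_m$, with coins $x_1,\ldots,x_k$. We construct a list of probes whose ideal of relations has $Q$ as a linear section. For $1\le j\le k$ identify $x_j=\alpha_{(j,1)}$, so that $1-x_j=\alpha_{(j,0)}$. Let $o$ be the cell $(0,1)$, and write $[v]=\alpha_v/\alpha_o$. The first probe on the list is $\kappa_0=\alpha_{(0,1)}/\alpha_{(0,0)}$. Note that $\alpha_o=\kappa_0/(1+\kappa_0)$.

To \emph{divide} a cell $v$ by a cell $v'$, choose three unused states of $A$, and let $v_1,v_2,v_3$ be their cells with $b=1$. Add to the list the six probes
\begin{equation}\label{eq:ties}
\frac{\alpha_{v'}}{\alpha_{v_1}},\qquad\frac{\gamma_{v_1}}{\gamma_o},\qquad\frac{\alpha_{v_2}}{\alpha_v},\qquad
\frac{\beta_{v_1}}{\beta_{v_2}},\qquad\frac{\beta_{v_3}}{\beta_o},\qquad\frac{\gamma_{v_3}}{\gamma_{v_2}},
\end{equation}
which we call \emph{ties}. The \emph{result} of the division is $v_3$. The ties have two properties.
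\begin{enumerate}
\item[(a)] Their product is $[v_3][v']/[v]$.
\item[(b)] Given positive values of $\alpha_v,\alpha_{v'},\alpha_o,\beta_o$, we can make all six ties equal to $1$ by solving in turn for $\alpha_{v_1},\beta_{v_1},\alpha_{v_2},\beta_{v_2},\beta_{v_3},\alpha_{v_3}$. These are distinct free parameters, and the solutions are positive.
\end{enumerate}

For each $w_i$, start with $o$ and divide successively by the cells of the factors in the numerator of $w_i$. Then divide $o$ by the cell obtained, and continue by dividing by the cells of the factors in the denominator. This takes $|w_i|+1$ divisions. Let $\bar v_i$ be the final result, and add the probe $[\bar v_i]$ to the list. Let $\delta_i$ be the sum of the exponents of $w_i$. Repeated use of (a) gives
\begin{equation}\label{eq:recover}
w_i=[\bar v_i]\cdot\Bigl(\frac{\kappa_0}{1+\kappa_0}\Bigr)^{\delta_i}\cdot(\text{a Laurent monomial in the ties}).
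\end{equation}

Let $K$ be the ideal of relations of all these probes. Let $\sigma$ send the variables of $\kappa_0$ and of the ties to $1$, and the variable of $[\bar v_i]$ to $2^{\delta_i}u_i$. Given $x\in(0,1)^k$, put $\alpha_o=\beta_o=1/2$ and use (b) to make every tie equal to $1$. All probes are defined at this point, and $[\bar v_i]=2^{\delta_i}w_i(x)$ by~\eqref{eq:recover}. Thus $\sigma(K)\subseteq Q$. The right hand side of~\eqref{eq:recover}, read in the variables of $K$, is an admissible fraction $R_i$ with $\sigma(R_i)=u_i$. By Lemma~\ref{lem:section}, $Q$ is a linear section of $K$.

There are at most $L$ divisions. So we have used at most $1+k+3L\le r$ states of $A$, and at most $1+6L+m\le r-1$ probes. Lemma~\ref{lem:probes} completes the proof.
\end{proof}

\subsection{Elimination ideals inside the network}

To pass from colon ideals to elimination ideals we need to multiply by a very high power of a variable, using only a few equations. Mayr and Meyer showed how to do this.

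\begin{thm}[{\cite[Lemmas 6 and 8]{MM}}]\label{thm:MM}
Let $t\ge1$ and $e_t=2^{2^t}$. There is an explicit ideal $M_t$, generated by $10t+4$ differences of monomials of degree at most five, with the following property. There are a variable $\mb$ and distinct quadratic monomials $\ms$ and $\mf$, not involving $\mb$, such that the monomials which are congruent to $\ms$ modulo $M_t$ and divisible by $\ms$ or $\mf$ are exactly $\ms$ and $\mf\,\mb^{e_t}$.
\end{thm}

In the notation of~\cite{MM} these are $\ms=SC_1$, $\mf=FC_1$ and $\mb=B_1$. From now on $\equiv$ denotes congruence modulo $M_t$. For a monomial $v$ the theorem says that
\begin{equation}\label{eq:MM}
\ms v\equiv\ms\iff v=1,\qquad\qquad\mf v\equiv\ms\iff v=\mb^{e_t}.
\end{equation}

We say that an ideal is \emph{given by a circuit of size $s$} if it lies in a ring with at most $s$ variables, and a generating set can be computed from $1$ and the variables by at most $s$ additions, subtractions and multiplications. We can now prove the main theorem.

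\begin{thm}\label{thm:universal}
There is an absolute constant $c$ with the following property. If $J\subseteq\R[u,x]$ is given by a circuit of size $s$ and $r\ge cs$, then
\[
T\cdot(J\cap\R[u])+\langle T^2\rangle\ \subseteq\ \R[u,T]
\]
is a linear section of $P_r$. The substitution has rational coefficients and can be computed from the circuit in time polynomial in $r$.
\end{thm}

\begin{proof}
Put $E=J\cap\R[u]$. Introducing a new $x$-variable and a defining equation for each operation of the circuit does not change $E$. So we may assume that $J=\langle f_1,\ldots,f_m\rangle$, where each $f_i$ has degree at most two and at most three terms with coefficients $\pm1$. Both $m$ and the number $k$ of variables are $O(s)$.

By~\eqref{eq:MR}, the ideal $E$ has generators of degree $2^{2^{O(s)}}$ with rational coefficients. By Hermann's bound~\cite[Appendix]{MM}, each such generator $h$ can be written as $h=\sum H_if_i$ with $\deg H_i\le\deg h+(2m)^{2^k}$. Hence for $t$ equal to a suitable fixed multiple of $s$, all these $H_i$ have degree at most $e_t-2$.

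Adjoin the variables of $M_t$ to $\R[u,x]$, and define
\[
F_i=\mb^2f_i(u,x/\mb),\qquad I=M_t+\langle F_1,\ldots,F_m\rangle.
\]
Let $E'\subseteq\R[u]$ be obtained from $I:\ms$ by setting all variables other than the $u_i$ to zero. The generators of $I$, together with $\ms$, form a list of length $O(s)$. By Theorems~\ref{thm:colon} and~\ref{thm:five}, the ideal $T\cdot E'+\langle T^2\rangle$ is a linear section of $P_r$ whenever $r\geq cs$, for a suitable constant $c$. The substitutions in those proofs are rational and can be written down in polynomial time. It remains to prove that $E'=E$.

\begin{enumerate}
\item \underline{The inclusion $E\subseteq E'$.} For a generator $h=\sum H_if_i$ as above we have
\[
h\,\mb^{e_t}=\sum_i\mb^{e_t-2}H_i(u,x/\mb)\,F_i\in I.
\]
Since $\ms\equiv\mf\,\mb^{e_t}$, it follows that $h\,\ms\in I$. Hence $h\in E'$.

\item \underline{The inclusion $E'\subseteq E$.} Define an $\R[u]$-linear map $\Lambda$ to $\R[u,x]$ as follows. For a monomial $x^a$ of degree $|a|$ and a monomial $v$ in the variables of $M_t$, put
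\[
\Lambda(x^av)=\begin{cases}x^a&\text{if }v\,\mb^{|a|}\equiv\ms,\\0&\text{otherwise.}\end{cases}
\]
This depends on $v$ only through its congruence class, so $\Lambda$ vanishes on the ideal generated by $M_t$. All terms of $x^avF_i$ lead to the same condition, namely $v\,\mb^{|a|+2}\equiv\ms$. Therefore $\Lambda(x^avF_i)$ is either $x^af_i$ or $0$. This proves $\Lambda(I)\subseteq J$.

By~\eqref{eq:MM} we have $\Lambda(\ms)=1$, and $\Lambda(x^av\,\ms)=0$ whenever $x^av\ne1$. So for $H\in I:\ms$, the image of $H$ in $E'$ equals $\Lambda(H\ms)$, which lies in $J$. Hence it lies in $E$.\qedhere
\end{enumerate}
\end{proof}

\begin{ex}
For a polynomial map $g=(g_1,\ldots,g_m)$ with integer coefficients take $J=\langle u_i-g_i(x)\mid i=1,\ldots,m\rangle$. Then $J\cap\R[u]$ is the ideal of the image of $g$. So the theorem covers every implicitisation problem, including those of secant varieties and of graphical models with hidden variables. The bound on $r$ depends only on the cost of evaluating $g$, and not on the equations one is looking for.
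\end{ex}

One might hope to describe generators of $P_r$ concisely even when their degrees are large, as one does with determinants. The next corollary shows that there is no description which allows one to check, in polynomial space, whether all generators vanish at a given point with coordinates in a small algebra.

\begin{cor}\label{cor:hard}
The following problem is hard for exponential space. Given $r$ and a point whose $12r^2$ coordinates lie in $\mathbb Q[u,T]/\langle u^2,T^2\rangle$, decide whether all polynomials in $P_r$ vanish at this point.
\end{cor}

\begin{proof}
Deciding whether a polynomial $g\in\Z[x]$ lies in an ideal $I\subseteq\R[x]$, given by generators with integer coefficients, is hard for exponential space~\cite{MM}. With new variables $u$ and $v$ put $J=I+\langle u-gv,\ v^2\rangle$. Then $u^2\in J$, and $u\in J$ if and only if $g\in I$. So $J\cap\R[u]=\langle u^2\rangle$ precisely when $g\notin I$. For the substitution $\sigma$ of Theorem~\ref{thm:universal}, this says that $P_r$ vanishes at $\sigma(p)$ modulo $\langle u^2,T^2\rangle$ precisely when $g\notin I$. Exponential space is closed under complements, so the claim follows.
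\end{proof}

\section{Degrees of generators}\label{sec:degrees}

We now turn to degree bounds. We begin with an explicit bound for $G_r$, then treat networks with few parents, and finally compare with the upper bounds of Lemma~\ref{lem:upper}.

\begin{thm}\label{thm:lower}
If $t\ge1$ and $r\ge2^{16}t$, then $\langle T\mb^{e_t},T^2\rangle\subseteq\R[\mb,T]$ is a linear section of $P_r$. In particular $\md P_r>2^{2^t}$.
\end{thm}

\begin{proof}
Let $I=M_t+\langle\ms\rangle$. We claim that setting all variables other than $\mb$ to zero maps $I:\mf$ onto $\langle\mb^{e_t}\rangle$. Certainly $\mb^{e_t}\in I:\mf$. For $0\le a<e_t$, let $\Lambda_a$ be the linear functional that adds up the coefficients of all monomials $v$ with $v\,\mb^{e_t-a}\equiv\ms$. It vanishes on $M_t$. By~\eqref{eq:MM} it also vanishes on $\langle\ms\rangle$, and $\Lambda_a(H\mf)$ is the coefficient of $\mb^a$ in $H$. So no $H\in I:\mf$ has a term $\mb^a$, which proves the claim.

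The generators of $I$ together with $\mf$ have length at most $12(10t+4)+6=120t+54$. By Theorem~\ref{thm:colon} and the claim, $\langle T\mb^{e_t},T^2\rangle$ is a linear section of a coin ideal of size $L=4800t+2249$. As $7L+2\le2^{16}t$, Theorem~\ref{thm:five} applies. The degree bound follows from~\eqref{eq:monotone}.
\end{proof}

The conditional probability tables of $G_r$ are large. The next proposition shows that this is not the cause of the high degrees.

\begin{prop}\label{prop:sparse}
Every squarefree coin ideal of size $L$ is a linear section of $P_G$ for a binary network $G$ with $O(L)$ nodes, each with at most four parents.
\end{prop}

\begin{proof}
Let $w_1,\ldots,w_m$ be the list, with coins $x_1,\ldots,x_k$. Start with roots $S,A_1,\ldots,A_k$, a node $C$ with parent $S$, and nodes $B_j$ with parents $S$ and $A_j$. Write $\theta_j(b\mid a,s)$ for the conditional probabilities of $B_j$, and put $x_j=\theta_j(1\mid1,1)$ and $d_j=\theta_j(1\mid0,1)$. For a joint state $v=(a,b)$ of all $A_j$ and $B_j$ let $q^s_v=\prod_j\theta_j(b_j\mid a_j,s)$.

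We single out a list of $1+k+m$ joint states. In $v_0$ all pairs $(a_j,b_j)$ equal $(0,1)$. The state $v'_j$ is obtained from $v_0$ by changing $b_j$ to $0$. For $1\le i\le m$, the state $v_i$ is obtained from $v_0$ by changing the $j$-th pair to $(1,1)$ for each factor $x_j$ of $w_i$, and to $(1,0)$ for each factor $1-x_j$. Then
\begin{equation}\label{eq:sparse}
d_j=\frac{q^1_{v_0}}{q^1_{v_0}+q^1_{v'_j}},\qquad w_i=\frac{q^1_{v_i}}{q^1_{v_0}}\prod_{j\,:\,x_j\text{ occurs in }w_i}d_j.
\end{equation}

Next we describe this list by short equations over the integers in binary unknowns. Introduce one \emph{selector} for each entry of the list, and require that the selectors sum to one. Require also that $a_j$ is the sum of the selectors of the entries with $a_j=1$, and that $1-b_j$ is the sum of the selectors of the entries with $b_j=0$. These sums have $O(L)$ summands in total, and in a solution all partial sums are $0$ or $1$. Taking the partial sums as further unknowns, we get $K=O(L)$ equations with at most three binary unknowns each. The solutions correspond bijectively to the entries of the list, and we write $\hat v$ for the solution of the entry $v$. Add the selectors and the partial sums to the network as roots. For each equation add a binary sink, whose parents are $C$ and the unknowns of that equation. This completes $G$. We write its variables as $p_{s,c,z,y}$, where $z\in\{0,1\}^M$ records all $M$ unknowns, including $(a,b)$, and $y\in\{0,1\}^K$ records the added sinks.

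Now choose parameters. All roots except $S$ are uniform, and all free parameters of the $B_j$ except the $x_j$ are $1/2$. The joint distribution $\rho_{s,c}$ of $S$ and $C$ has $\rho_{0,1}=\rho_{1,1}=\eps^K$ and $\rho_{1,0}=0$. The parameter for state $1$ of an added sink is $1/\eps$ if $C=1$ and its equation holds, and $0$ otherwise. Multiply the resulting point by $2^M$ and let $\eps\to0$. A coordinate with $c=1$ survives only if all $K$ equations hold, and we get
\[
p_{0,0,z,\mathbf 0}\to1\quad\text{for all }z,\qquad p_{s,1,\hat v,y}\to(-1)^{K-|y|}\,2^kq^s_v\quad\text{for all entries }v,
\]
where $|y|$ is the number of ones in $y$. All other coordinates tend to zero. Here $2^kq^s_v=1$, except that $2^kq^1_{v_i}=2^{|w_i|}w_i$ for $i\ge1$. Define $\sigma$ by replacing $w_i$ with $u_i$ in this limit. Then the first condition of Lemma~\ref{lem:section} holds.

For an entry $v=(a,b)$ let $p[a,b]$ be the sum of all variables with $s=c=0$ and with these states of the $A_j$ and $B_j$. The fraction
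\[
F_v=\frac{p_{1,1,\hat v,\mathbf 1}}{p_{0,1,\hat v,\mathbf 1}}\cdot\frac{p[a,b]}{p[a,+]}
\]
is admissible, and its image under the parametrisation is $(\rho_{1,1}/\rho_{0,1})\,q^1_v$. Moreover $\sigma(F_{v_0})=\sigma(F_{v'_j})=2^{-k}$ and $\sigma(F_{v_i})=2^{|w_i|-k}u_i$ for $i\ge1$. Replacing each $q^1_v$ by $F_v$ in~\eqref{eq:sparse} gives an admissible fraction $R_i$ with image $w_i$ and with $\sigma(R_i)=u_i$. So Lemma~\ref{lem:section} applies.
\end{proof}

\begin{thm}\label{thm:growth}
The largest degree of a minimal generator of the prime ideal is
\begin{enumerate}
\item $2^{2^{\Theta(n)}}$ among staged trees with at most $n$ leaves,
\item $2^{2^{\Theta(k)}}$ among binary networks with at most $k$ nodes, each with at most four parents,
\item $2^{2^{2^{\Theta(k)}}}$ among all binary networks with at most $k$ nodes.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:upper}. In the three cases the number of free parameters is at most $n$, $16k$ and $2^k$, and a binary network has at most $2^k$ leaves.

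For the first lower bound, apply Proposition~\ref{prop:tree} to the coin ideal of size $O(t)$ in the proof of Theorem~\ref{thm:lower}. For the second, use the last statement of Theorem~\ref{thm:colon} in that proof. It gives a squarefree coin ideal of size $O(t)$ with a linear section $Q'$ such that $Q'+\langle T^2\rangle=\langle T\mb^{e_t},T^2\rangle$. Then $\md Q'>e_t$, and Proposition~\ref{prop:sparse} applies.

For the third, take $r=2^j$ with $j\ge16$, and give $S$ four states as in Remark~\ref{rmk:four}. Replace $S$, $A$ and $C$ by complete acyclic graphs on $2$, $j$ and $j$ binary nodes, where each new node inherits all parents and children of the node it replaces. By the chain rule this does not change the set of positive distributions, so it does not change the ideal. The new network has $k=2j+4$ nodes, and Theorem~\ref{thm:lower} applies with $t=2^{j-16}=2^{k/2-18}$.
\end{proof}

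Eisenbud and Goto~\cite{EG} conjectured that a homogeneous prime ideal $P$ over $\C$ without linear forms has regularity at most $\deg P-\operatorname{codim}P+1$. The counterexamples in~\cite{McP} were built for that purpose. We can now see that counterexamples also occur among standard statistical models.

\begin{cor}\label{cor:EG}
For all large $r$ the ideal $P_r$ violates the Eisenbud--Goto bound. Its regularity is not bounded by any polynomial in its degree.
\end{cor}

\begin{proof}
The ideal $P_r$ stays prime over $\C$, being the kernel of a map to a polynomial ring. It contains no linear form, because parameters with values $0$ and $1$ give all standard basis vectors. The network has $12r^2$ leaves and depth five, so $\deg P_r\le5^{12r^2}$ by Lemma~\ref{lem:upper}. The regularity is at least $\md P_r$, which exceeds $2^{2^{\lfloor r/2^{16}\rfloor}}$.
\end{proof}

\begin{ex}
Take $j=22$ in the proof of Theorem~\ref{thm:growth}. We get a network on $48$ binary variables whose variety has degree at most $5^{2^{48}}<2^{2^{50}}$, while its ideal has a minimal generator of degree greater than $2^{2^{64}}$.
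\end{ex}

\section{Obstructions to toric structure}\label{sec:toric}

In this section we consider two ways of weakening the conjecture of~\cite{GMN}. The first is to ask only for a degeneration to a toric variety. The second is to ask for binomials in linear forms that need not be independent. We call an ideal \emph{toric} if it is the kernel of a map that sends each variable to a scalar multiple of a Laurent monomial. Both questions are settled by comparing Theorem~\ref{thm:lower} with the following bound.

\begin{thm}[{\cite[Theorem 4.7]{Sturmfels}}]\label{thm:Sturmfels}
Suppose that an integer $d\times M$ matrix has rank $d$, and that its maximal minors have absolute value at most $\Delta$. Then its toric ideal is generated in degrees at most $(d+1)(M-d)\Delta$.
\end{thm}

Let $A_\T=\C\otimes(\R[p]/P_\T)$. We say that $\T$ has a \emph{toric degeneration in degree $D$} if $A_\T$ has homogeneous algebra generators, of degrees between $1$ and $D$, whose ideal of relations has a toric initial ideal for some weight vector. These are the degenerations that come from Khovanskii bases~\cite{KM}. The case $D=1$ includes toric structure, as well as a toric initial ideal after any linear change of coordinates.

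\begin{lem}\label{lem:degeneration}
If $\T$ has $n$ leaves and a toric degeneration in degree $D$, then $\md P_\T\le(D+1)^{3n+1}\deg P_\T$.
\end{lem}

\begin{proof}
Let $I\subseteq\C[y]$ be the ideal of relations, where each variable has the degree of its generator, and let $I_0$ be the toric initial ideal. Then $\C[y]/I_0$ is the algebra of a graded semigroup $\Gamma$, and it has the same Hilbert function as $A_\T$. Hence $\Gamma$ spans a lattice $\Z^d$ with $d=\dim A_\T\le n$, and it has elements of degree one. The variables outside $I_0$ give at most $\sum_{j\le D}\dim(A_\T)_j\le(D+1)^n$ distinct generators $a_i$ of $\Gamma$.

The number of elements of $\Gamma$ of degree $j$ is asymptotic to $Vj^{d-1}/(d-1)!$, where $V$ is the normalised volume of the convex hull of the points $a_i/\deg a_i$; see~\cite{KK}. So $V=\deg P_\T$. A simplex on $d$ of these points has normalised volume $|\det(a_{i_1},\ldots,a_{i_d})|/\prod_l\deg a_{i_l}$. Thus all maximal minors are at most $D^d\deg P_\T$ in absolute value. Variables that vanish or repeat a generator only add relations of degree at most $D$. By Theorem~\ref{thm:Sturmfels}, the ideal $I_0$ is generated in weighted degrees at most
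\[
D\cdot(d+1)(D+1)^nD^d\deg P_\T\le(D+1)^{3n+1}\deg P_\T.
\]
Lifting its generators shows that the same holds for $I$.

Finally choose graded algebra maps $\iota\colon\C[y]\to\C[p]$ and $\jmath\colon\C[p]\to\C[y]$ that induce the identity on $A_\T$. For $F\in P_\T$ we have $F=\iota(\jmath F)+(F-\iota\jmath F)$ with $\jmath F\in I$. So over $\C$ the ideal $P_\T$ is generated by $\iota(I)$ and the linear forms $p_i-\iota\jmath(p_i)$. Extending scalars does not change the degrees of minimal generators, and the bound follows.
\end{proof}

With $D=1$ and Lemma~\ref{lem:upper}, this gives the bound $2^{O(n\log n)}$ for trees with toric structure that was stated in the introduction.

\begin{thm}\label{thm:nontoric}
Let $r\ge2^{16}$ and $t=\lfloor r/2^{16}\rfloor$.
\begin{enumerate}
\item If $G_r$ has a toric degeneration in degree $D$, then $\log_2(D+1)>2^t/(84r^2)$. In particular, for large $r$ the ideal $P_r$ has no toric initial ideal in any linear coordinates.
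\item If $P_r$ is generated by binomials in $M$ linear forms, not necessarily independent, then $M>2^t/5$. In particular, for large $r$ it is not generated by binomials in the marginal probabilities.
\end{enumerate}
\end{thm}

\begin{proof}
For the first part put $n=12r^2$. We have $\deg P_r\le5^n\le(D+1)^{3n}$. Theorem~\ref{thm:lower} and Lemma~\ref{lem:degeneration} give $2^{2^t}<(D+1)^{7n}$, which is the claim.

For the second part let $\ell_1,\ldots,\ell_M$ be the linear forms, which we may assume to be non-zero. Each $\varphi(\ell_i)$ is a non-zero scalar times $\omega$ times a product of at most five irreducible polynomials. Treating pairwise non-associate irreducible polynomials as new variables defines a monomial map, with a toric kernel $K\subseteq\R[y_1,\ldots,y_M]$. The substitution $y_i\mapsto\ell_i$ maps $K$ into $P_r$. By unique factorisation, every binomial in the $\ell_i$ that lies in $P_r$ comes from $K$. Hence $\md P_r\le\md K$.

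The columns of the exponent matrix have Euclidean length at most $6$. Keep a maximal set of independent rows. By Hadamard's inequality the maximal minors are then at most $6^M$ in absolute value. Theorem~\ref{thm:Sturmfels} gives $2^{2^t}<(M+1)M6^M\le2^{5M}$. Lastly, $G_r$ has only $36(r+1)^2$ marginal probabilities, since each node is either fixed or summed over.
\end{proof}

\section{Further directions}\label{sec:further}

Our results concern the prime ideal. Inside the probability simplex a staged tree model is still cut out by quadrics~\cite{DG}. Its complex variety is cut out, as a set, by equations of degree at most $\deg P_\T$~\cite{Mumford}. This also explains the nilpotent variable $T$ in Theorem~\ref{thm:lower}: a line that is not contained in the variety meets it with multiplicity at most $\deg P_\T$. Our theorems therefore leave room for a good answer to the following question.

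\begin{que}
Is there a combinatorial description of equations that define the complex variety of every staged tree as a set?
\end{que}

The graph in Figure~\ref{fig:network} is not exceptional. Suppose that five nodes of a network $G$ induce $G_r$, and that no directed path leaves these nodes and returns to them. Then $P_r$ is a linear section of $P_G$. To see this, let $\sigma$ set to zero all variables in which some other node has a non-zero state. Lemma~\ref{lem:section} applies, with the linear forms $R_i$ obtained by fixing the outside ancestors of the five nodes at $0$ and summing over the remaining outside nodes. In a random graph on $k$ ordered nodes, where each forward edge is present independently with probability $1/2$, some five consecutive nodes induce the graph of Figure~\ref{fig:network} with probability tending to one. So almost all such graphs are universal for suitable numbers of states.

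On the other hand, all networks on three nodes have quadratic ideals~\cite{GSS}, and the toric networks of~\cite{GMN,Nick} satisfy the bound of Lemma~\ref{lem:degeneration} with $D=1$. We do not know where the dividing line lies.

\begin{que}
For which directed acyclic graphs is $\md P_G\le2^{n^{O(1)}}$ for all choices of states, where $n$ is the number of joint states? Does this hold for every graph on four nodes?
\end{que}

\end{document}
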